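\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the existence criterion for binary linear complementary pairs of codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Shi and Ling (arXiv:2312.09482) determined when a coordinate permutation turns two binary linear codes into a linear complementary pair (LCP). We prove their theorem in a few lines and without matrices, by making the sum of the two codes as large as possible. The same argument gives the smallest dimension of intersection that a permutation can achieve, for codes of any dimensions over any finite field.
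\end{abstract}

\section{Introduction}
Write $\F_q$ for the field of order $q$. A \emph{linear $[n,k]_q$ code} is a subspace $C$ of $\F_q^n$ of dimension $k$. Its \emph{minimum distance} $d(C)$ is the least Hamming weight of a nonzero codeword, and its \emph{dual} $C^\perp$ is taken with respect to the form $\sum_i x_iy_i$. Following Guenda \emph{et al.} \cite{GGJT}, two codes $C,D\subseteq\F_q^n$ form a \emph{linear $\ell$-intersection pair} when $C\cap D$ has dimension $\ell$. They form a \emph{linear complementary pair} (LCP) when $C\oplus D=\F_q^n$; see Carlet \emph{et al.} \cite{CGOOS}. The case $D=C^\perp$ gives the linear complementary dual codes of Massey \cite{Massey}.

Interest in LCPs comes from direct sum masking, which protects a device against side channel and fault injection attacks \cite{BCCGM}. The protection offered by $(C,D)$ is measured by its \emph{security parameter} $\min\{d(C),d(D^\perp)\}$. One therefore starts from two good $[n,k]_q$ codes $C_1,C_2$ and looks for a linear isometry $\sigma$ that makes $(C_1,\sigma(C_2)^\perp)$ complementary.

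For $q>2$, a suitable monomial map always exists. Carlet \emph{et al.} \cite{CMTQ} proved this for $C_1=C_2$, and Anderson \emph{et al.} \cite{ACLMRS} proved it in general. For $q=2$, Carlet \emph{et al.} \cite{CMTQ} handled $C_1=C_2$ at the cost of one extra zero coordinate, and left the case of two codes open. Choi \emph{et al.} \cite{CGKO} and G\"uneri \cite{Guneri} then constructed families of optimal binary LCPs. Li, Shi and Ling \cite[Theorem 3.4]{LSL} found the complete answer: a suitable permutation exists exactly when the all-one vector lies in neither $C_1\cap C_2^\perp$ nor $C_2\cap C_1^\perp$. Their proof, like that of \cite{ACLMRS}, puts generator matrices in block form and raises the rank of their product by a case analysis. Recently, Zheng \cite[Lemma 3]{Zheng} gave a shorter matrix argument, which is stated for $C_1=C_2$ and adapts readily to two codes. It is the simplest earlier proof known to us.

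In this paper, we prove the theorem of Li, Shi and Ling by looking at the sum $C+D$. If we swap two coordinates of $D$ in which some word of $C\cap D$ differs, then the new sum is the old sum with one vector of weight two adjoined. A largest sum must already contain all these vectors, and the theorem follows. The use of such transpositions is due to the works above. Our contribution is this description of their effect, which replaces all the matrix computations. Remark \ref{rem-compare} gives a precise comparison.

Section 2 fixes notation. Section 3 contains the proof and the answer to the problem of Carlet \emph{et al.} Section 4, which is not needed for the proof, treats security parameters and $\ell$-intersection pairs. Section 5 is a summary.

\section{Preliminaries}
Let $n\geq1$. We write $\ve_1,\ldots,\ve_n$ for the unit vectors, $\one$ for the all-one vector, and $\langle\cdots\rangle$ for linear span. The symmetric group $\Sym_n$ acts on vectors by permuting coordinates, and $\tau_{ij}$ is the transposition of coordinates $i$ and $j$.

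A permutation fixes $\one$ and preserves inner products, so $\sigma(C)^\perp=\sigma(C^\perp)$. Beyond this, we need only the standard identities $\dim C^\perp=n-\dim C$, $(C^\perp)^\perp=C$, $(C+D)^\perp=C^\perp\cap D^\perp$ and
\begin{equation}\label{eq-dim}
\dim(C+D)+\dim(C\cap D)=\dim C+\dim D.
\end{equation}

\section{The existence of binary LCPs of codes}
We begin with the effect of a transposition on the sum of two codes.

\begin{lem}\label{lem-swap}
Let $C,D\subseteq\F_2^n$ be linear codes. If $\va\in C\cap D$ and $a_i\neq a_j$, then
$$C+\tau_{ij}(D)=C+D+\langle\ve_i+\ve_j\rangle.$$
\end{lem}

\begin{proof}
Both sides contain $\vv=\ve_i+\ve_j$, because $\vv=\va+\tau_{ij}(\va)$. They agree modulo $\vv$, because $\tau_{ij}$ sends every $\vx$ to $\vx$ or to $\vx+\vv$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.4]{LSL}}]\label{thm-main}
For binary linear $[n,k]$ codes $C_1$ and $C_2$, the pair $(C_1,\sigma(C_2)^\perp)$ is an LCP for some $\sigma\in\Sym_n$ if and only if $\one\notin C_1\cap C_2^\perp$ and $\one\notin C_2\cap C_1^\perp$.
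\end{theorem}

\begin{proof}
Put $C=C_1$ and $D=\sigma(C_2)^\perp$. Since permutations fix $\one$, for any $\sigma$ the two conditions say that $\one\notin C\cap D$ and $\one\notin(C+D)^\perp$. The latter means that $C+D$ has a word of odd weight.

$(\Longrightarrow)$ Both conditions hold when $C\cap D=\{\zero\}$ and $C+D=\F_2^n$.

$(\Longleftarrow)$ Choose $\sigma$ so that $\dim(C+D)$ is largest. As $\dim C+\dim D=n$, it suffices to show that $C\cap D=\{\zero\}$. Suppose that $\zero\neq\va\in C\cap D$. By Lemma \ref{lem-swap} and maximality,
$$\ve_i+\ve_j\in C+D\qquad\text{whenever }a_i\neq a_j.$$
The same then holds when $a_i=a_j$: since $\va\neq\zero,\one$, there is an $r$ with $a_r\neq a_i$, and we add $\ve_i+\ve_r$ to $\ve_r+\ve_j$. Thus $C+D$ contains every word of even weight. It also has a word of odd weight, so it is $\F_2^n$. Now (\ref{eq-dim}) gives $C\cap D=\{\zero\}$, a contradiction.
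\end{proof}

\begin{remark}\label{rem-compare}
The proof in \cite{LSL} uses a rank formula from \cite{GGJT} and a normal form from \cite{CMTQ}. It lowers $\dim(C\cap D)$ to one by a lemma with three cases, and reaches zero by a separate argument. Zheng \cite{Zheng} applies that last argument at every step. One passes to a product of generator matrices, takes a left and a right null vector, and finds two coordinates that separate both corresponding codewords. One then writes the transposition as a rank-one update and computes the new kernel. The proof above uses one codeword in place of two, and the two sentences proving Lemma \ref{lem-swap} replace the passage to matrices, the update formula and the kernel computation.

Two ingredients are inherited. Swapping coordinates in which a common codeword differs comes from \cite{LSL}, and occurs earlier in one case of the proof of \cite[Theorem 3.3]{ACLMRS}. The step through the index $r$ is a dual form of the observation in \cite{LSL} that two nonconstant vectors are separated by a common pair of coordinates.
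\end{remark}

\begin{example}
Take $C=C_1=C_2=\langle11000,00110\rangle$ and $D=C^\perp=C+\langle00001\rangle$, so that $C+D=D$ has dimension three. The common word $11000$ differs in coordinates $2$ and $3$. Put
$$D'=\tau_{23}(D)=\langle10100,01010,00001\rangle.$$
By Lemma \ref{lem-swap}, $C+D'=D+\langle01100\rangle$, which is the hyperplane $x_1+x_2+x_3+x_4=0$. Next, $11110\in C\cap D'$ differs in coordinates $4$ and $5$, and $00011$ is outside this hyperplane. Hence $C+\tau_{45}(D')=\F_2^5$, and $\sigma=\tau_{45}\tau_{23}$ gives an LCP.
\end{example}

As in \cite{LSL}, the problem of Carlet \emph{et al.} \cite{CMTQ} is now answered at once.

\begin{theorem}[{\cite[Theorem 3.6]{LSL}}]
For any binary linear $[n,k]$ codes $C_1$ and $C_2$, some $\sigma\in\Sym_{n+1}$ makes $(\{0\}\times C_1,\sigma(\{0\}\times C_2)^\perp)$ an LCP.
\end{theorem}

\begin{proof}
Neither $\{0\}\times C_1$ nor $\{0\}\times C_2$ contains $\one$, so Theorem \ref{thm-main} applies.
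\end{proof}

\section{Security parameters and $\ell$-intersection pairs of codes}

\subsection{The best security parameter of a binary LCP}
Let $d_L(n,k)$ be the greatest minimum distance of a binary linear $[n,k]$ code, and call a code attaining it \emph{optimal}. Let $d_{LCP}(n,k)$ be the greatest security parameter of a binary LCP $(C,D)$ of length $n$ with $\dim C=k$. Clearly $d_{LCP}(n,k)\leq d_L(n,k)$. The next statement is the form in which \cite{LSL} settles a conjecture of Choi \emph{et al.} \cite{CGKO}. We follow the deduction given there, and include a proof of the bound $d_{LCP}(n,k)\geq d_L(n,k)-1$ from \cite{CMTQ}.

\begin{theorem}[{\cite[Theorem 4.6]{LSL}}]
Suppose that $1\leq k<n$. If $\one\in C\cap C^\perp$ for every optimal binary $[n,k]$ code $C$, then $d_{LCP}(n,k)=d_L(n,k)-1$. Otherwise $d_{LCP}(n,k)=d_L(n,k)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-main}, every $[n,k]$ code $C$ with $\one\notin C\cap C^\perp$ belongs to an LCP $(C,\sigma(C)^\perp)$, whose security parameter is $d(C)$. This proves the second assertion.

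Now assume the hypothesis of the first. If an LCP $(C,D)$ had security parameter $d_L(n,k)$, then $C$ and $D^\perp$ would be optimal. This gives $\one\in C\cap D$, which is impossible. For the lower bound, take an optimal code. Its weights are even, so $d_L(n,k)\geq2$. Setting the first coordinate of each codeword to zero therefore produces an $[n,k]$ code of minimum distance at least $d_L(n,k)-1$. This code does not contain $\one$, so the first paragraph applies to it.
\end{proof}

\subsection{Linear $\ell$-intersection pairs over any finite field}
Over $\F_q$ we have $\vx-\tau_{ij}(\vx)=(x_i-x_j)(\ve_i-\ve_j)$. Thus $\tau_{ij}$ is the identity modulo $\ve_i-\ve_j$, and $\va-\tau_{ij}(\va)$ is a nonzero multiple of this vector when $a_i\neq a_j$. The proof of Lemma \ref{lem-swap} therefore gives
\begin{equation}\label{eq-swap}
C+\tau_{ij}(D)=C+D+\langle\ve_i-\ve_j\rangle\qquad(\va\in C\cap D,\ a_i\neq a_j).
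\end{equation}
This removes the restrictions on the field and on the dimensions.

\begin{theorem}\label{thm-general}
Let $C$ and $D$ be linear $[n,k_1]_q$ and $[n,k_2]_q$ codes with $\dim(C\cap D)=h$. Put
$$\alpha=\dim(\langle\one\rangle\cap C\cap D),\qquad\beta=\dim(\langle\one\rangle\cap C^\perp\cap D^\perp).$$
Then the least value of $\dim(C\cap\sigma(D))$ over $\sigma\in\Sym_n$ is
$$m=\max\{\alpha,\ k_1+k_2-n+\beta\}.$$
Every value $\ell$ with $m\leq\ell\leq h$ is attained by a product of $h-\ell$ transpositions.
\end{theorem}

\begin{proof}
Permuting $D$ changes neither $\alpha$ nor $\beta$. Hence $\dim(C\cap\sigma(D))\geq\alpha$ and $\dim(C+\sigma(D))\leq n-\beta$, so $m$ is a lower bound by (\ref{eq-dim}). It remains to show that if $h>m$, then some transposition lowers $h$ by exactly one.

Since $h>\alpha$, there is a nonconstant $\va\in C\cap D$. The vectors $\ve_i-\ve_j$ with $a_i\neq a_j$ span the hyperplane $\langle\one\rangle^\perp$, because for $a_i=a_j$ we can write $\ve_i-\ve_j=(\ve_i-\ve_r)+(\ve_r-\ve_j)$ with $a_r\neq a_i$. If $C+D$ contained this hyperplane, its dimension would be $n-\beta$, giving $h=k_1+k_2-n+\beta\leq m$. So one of these vectors lies outside $C+D$. By (\ref{eq-swap}) and (\ref{eq-dim}), the corresponding transposition lowers $h$ by one.
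\end{proof}

When $k_1+k_2=n$ we have $m\leq1$, so Theorem \ref{thm-general} also contains the reduction lemma \cite[Lemma 3.3]{LSL}.

\begin{remark}
The existence of LCPs for $q>2$, due to Anderson \emph{et al.} \cite{ACLMRS}, follows in the same way. Let $\dim C+\dim D=n$, and replace $D$ by a monomial image for which $\dim(C+D)$ is largest. Suppose that $\va\in C\cap D$ and $a_i\neq0$. If $\mu_i$ multiplies coordinate $i$ by a scalar other than $0$ and $1$, then $C+\mu_i(D)=C+D+\langle\ve_i\rangle$, since both sides contain $\ve_i$ and agree modulo $\ve_i$. So $C+D$ contains $\ve_i$ whenever $a_i\neq0$. By (\ref{eq-swap}), it also contains $\ve_i-\ve_j$ whenever $a_i\neq0=a_j$. Thus $C+D=\F_q^n$, which contradicts (\ref{eq-dim}).
\end{remark}

\section{Conclusion}
The criterion of Li, Shi and Ling follows from one identity for the sum of two codes, applied to a permutation that makes the sum largest. This gives self-contained proofs of their answers to the questions of Carlet \emph{et al.} and Choi \emph{et al.} The same identity determines the least dimension of $C\cap\sigma(D)$ for any two linear codes of the same length over a finite field.

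\end{document}
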